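\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cse}[1]{\langle#1\rangle}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\smax}{\sigma_{\max}}
\newcommand{\step}[1]{\smallskip\noindent{\em #1\/}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\title{Exact Combinatorial Models of Smale Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

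\begin{abstract}
Mrozek and Wanner associated with every combinatorial vector field in the
sense of Forman a class of strongly admissible semiflows, and they asked
whether, conversely, a given flow on a smooth manifold can be modeled by
such a field. One-to-one correspondences of this kind have been known for
gradient flows. We prove that every tame Smale flow on a closed manifold is
topologically conjugate to a strongly admissible flow for a combinatorial
vector field on a triangulation of the manifold. The critical simplices
correspond bijectively to the rest points, and the recurrent combinatorial
paths to all other chain recurrent orbits. This covers all Morse-Smale
flows, as well as all Smale flows in dimensions up to four. In these
dimensions, a structurally stable flow has such an exact model if and only
if its chain recurrent set has dimension at most one.
\end{abstract}

\maketitle
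\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A combinatorial vector field is a matching of simplices with their facets.
Forman introduced these objects for discrete Morse theory~\cite{forman:a}
and then studied them as finite analogues of general flows~\cite{forman:b}.
Mrozek and Wanner~\cite{mw} formulated two questions about this analogy.
\begin{enumerate}
\item {\bf Flow modeling:} Can a given flow on a smooth manifold be modeled,
or at least approximated, by combinatorial vector fields on triangulations?
\item {\bf Flow reconstruction:} Is every combinatorial vector field a model
of some classical flow or semiflow?
\end{enumerate}
They settled the second one. A combinatorial vector field cuts the underlying
polytope into flow tiles and prescribes how their boundaries are to be
crossed. The strongly admissible semiflows are those which obey these rules.
It is shown in~\cite{mw} that they exist, and that they inherit the
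combinatorial Morse decompositions and Conley indices.

For gradient flows the first question was treated by Gallais~\cite{gallais},
who realized the Thom-Smale complex on a triangulation, and by
Benedetti~\cite{benedetti}, who realized the numbers of critical points on
iterated barycentric subdivisions. The results that we know of for recurrent
dynamics are of a different nature. Polygonal approximations~\cite{bkm} and
flow-induced multivector fields~\cite{tw} provide isolating blocks and Conley
indices. The criteria in~\cite{mstw,msw} deduce the existence of periodic
orbits, or of a semiconjugacy onto a shift, from finite data. Chain complexes
for Morse-Smale flows with closed orbits are studied in~\cite{bl,ej}. None of
these results yields a Forman field whose recurrent paths are in one-to-one
correspondence with the recurrent orbits of a given flow.

The present paper establishes such a correspondence for Smale flows, that is,
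for structurally stable flows whose chain recurrent set has dimension at most
one. These flows may have infinitely many periodic orbits and positive
entropy. In dimensions five and higher we need a tameness assumption on their
Cantor sets. Our result is a converse to the construction in~\cite{mw}: after
a continuous change of coordinates, the given flow is itself strongly
admissible, and the tiles code its recurrent orbits with no loss and no
redundancy. In dimensions up to four this determines exactly which
structurally stable flows have such a model.

Several classical ideas enter the proof. Squeezing a system toward the cores
of handles goes back to the density theorems of Smale and Shub, and to the
fitted systems of Shub and Sullivan~\cite{ss}. Collapsing stable directions is
the basis of the templates of Birman and Williams~\cite{bw}.
Franks~\cite{franks} replaced a closed orbit by two rest points. Our block
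systems are variants of Mather's control data~\cite{mather}, of transverse CW
complexes~\cite{brs}, and of flow categories~\cite{cjs}. Balls which collapse
to their boundary after one simplex is removed are used as
in~\cite{benedetti}. The new points are that the squeezing can be done without
leaving the equivalence class of a given flow, and that handles can be cut
into the tiles of a simplicial complex without changing the flow.

We state the results in Section~\ref{sec:main} and collect background material
in Section~\ref{sec:prelim}. Section~\ref{sec:squeeze} deforms a Smale flow
near its basic sets. In Section~\ref{sec:blocks} this deformation is used to
build a compatible system of blocks. Section~\ref{sec:model} turns the blocks
into a triangulation with a combinatorial vector field and completes the proofs.

\section{Main Results}
\label{sec:main}

Throughout the paper, $M$ is a closed smooth manifold of dimension~$n$, and
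smooth means~$C^\infty$. A {\em combinatorial vector field\/}~$\cV$ on a finite
simplicial complex~$\cX$ is a partition of~$\cX$ into singletons, called
{\em critical simplices\/}, and {\em arrows\/} $\tau\to\sigma$, where the
tail~$\tau$ is a facet of the head~$\sigma$. A {\em $\cV$-path\/} is a sequence
of arrows $\tau_i\to\sigma_i$ in which~$\tau_{i+1}$ is a facet of~$\sigma_i$
other than~$\tau_i$. We call a bi-infinite $\cV$-path {\em recurrent\/} if each
of its finite pieces is part of a closed $\cV$-path.

Flow tiles and strong admissibility are recalled in Section~\ref{sec:tiles}.
There is one tile for each element of~$\cV$. An orbit of a strongly admissible
flow passes through the interiors of a sequence of tiles, and the corresponding
sequence in~$\cV$ is its {\em itinerary\/}.

\begin{definition}[Exact Model]
\label{def:exact}
An {\em exact model\/} of a flow~$\phi$ on~$M$ consists of a simplicial
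complex~$\cX$, a combinatorial vector field~$\cV$ on~$\cX$, and a homeomorphism
$h:|\cX|\to M$, such that the flow $h^{-1}\phi_t h$ has the following properties.
\begin{itemize}
\item[(a)] It is strongly admissible for~$\cV$.
\item[(b)] The maximal invariant set of each critical tile is a single rest
point, and there are no other rest points.
\item[(c)] Passing to the itinerary is a bijection from the nonstationary chain
recurrent orbits onto the recurrent $\cV$-paths modulo shift. Periodic orbits
correspond to closed $\cV$-paths, and one least period to one circuit.
\end{itemize}
\end{definition}

A smooth flow is a {\em Smale flow\/} if its chain recurrent set is hyperbolic
and has dimension at most one, and if the stable and unstable manifolds of all
orbits meet transversally. The chain recurrent set then splits into finitely
many {\em basic sets\/}. Each is a rest point or the suspension of a subshift of
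finite type~\cite{bowen}.

\begin{definition}[Tame Smale Flow]
A Smale flow is {\em tame\/} if the intersection of each nonstationary basic set
with each of its closed local strong stable or unstable manifolds can be
covered, within the strong stable or unstable manifold, by the interiors of
finitely many disjoint smooth closed balls of arbitrarily small diameter.
\end{definition}

Morse-Smale flows are tame, and so are horseshoes which are cut out of their
leaves by nested disjoint balls. {\em For $n\le4$ every Smale flow is tame.\/}
Indeed, compact totally disconnected subsets of the line or the plane always
have such covers~\cite[Chapter~13]{moise}, and a basic set with strong leaves
of dimension $n-1$ is a closed orbit.

\begin{theorem}[Existence of Exact Models]
\label{thm:main}
Every tame Smale flow on a closed manifold has an exact model. In it, a rest
point of Morse index~$k$ corresponds to a critical $k$-simplex, and a
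nonstationary chain recurrent orbit with a $k$-dimensional unstable manifold
corresponds to a $\cV$-path with $k$-dimensional heads.
\end{theorem}

The restriction on the dimension of the chain recurrent set is necessary, and
this leads to the following characterization.

\begin{theorem}[Structurally Stable Flows with Exact Models]
\label{thm:char}
The chain recurrent set of a flow with an exact model has dimension at most
one. For $n\le4$, a smooth $C^1$-structurally stable flow on~$M$ has an exact
model if and only if its chain recurrent set has dimension at most one.
\end{theorem}

\begin{corollary}[Conley Indices and Density]
\label{cor:main}
In Theorem~\ref{thm:main}, the minimal Morse sets of~$\cV$ correspond
bijectively to the basic sets, with the same homological Conley indices.
Moreover, for $n\le4$ the smooth vector fields whose flows have exact models
are $C^0$-dense among all smooth vector fields on~$M$.
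\end{corollary}

We do not decide whether tameness can be dropped for $n\ge5$. The
triangulation~$h$ is only claimed to be a homeomorphism, and we give no bound
on its size.

The proof has to deal with two difficulties. First, the edges of a Markov box
generate invariant submanifolds which have to be in general position with
respect to whole Cantor families of stable and unstable leaves. Sard's theorem
does not provide this. We therefore squeeze these families by a large
deformation, along which the flow stays structurally stable. Second, the handles
obtained in this way are attached to each other in a way that is far from
simplicial. We split thin tiles off their exit sets, in such a way that every
passage from one Markov box to the next is represented by exactly one $\cV$-path.

\section{Preliminaries}
\label{sec:prelim}

We write~$D^k$ for the closed unit disc in~$\R^k$. The boundary of~$D^0$ is
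empty, and conditions which refer to it are void. {\em Coning\/} means
extending a homeomorphism between the bases of two cones to the cones.

\subsection{Flow Tiles and Admissibility}
\label{sec:tiles}

The following notions are taken from~\cite{mw}. Fix
$0<\epsilon<1/(1+\dim\cX)$. For a point of~$|\cX|$ with barycentric
coordinates~$t_v$ let
\[
  \smin=\{v\mid t_v>\epsilon\},\qquad \smax=\{v\mid t_v\ge\epsilon\}.
\]
The {\em $\epsilon$-cell\/}~$\cse\sigma$ is the set where
$\smin=\smax=\sigma$, and its closure is the set where
$\smin\subset\sigma\subset\smax$. The {\em flow tile\/} of an element of~$\cV$
is the union of the closed $\epsilon$-cells of its simplices. A point lies in
more than one tile exactly if~$\smin$ and~$\smax$ belong to different elements
of~$\cV$. A flow is {\em strongly admissible\/} if the orbit of each such point
lies in~$\cse\smax$ for small negative times and in~$\cse\smin$ for small
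positive times, and if no arrow tile contains a forward or backward half-orbit.

The {\em dual cone\/}~$\sigma^*$ is the set of vectors~$(b_v)$ with entries
in~$[0,1]$ which equal one on~$\sigma$ and whose support belongs to~$\cX$. It is
a cone with base $\bigcup_{\sigma'\supsetneq\sigma}\sigma'^*$. The formula
$t_v=\epsilon b_v+(1-\epsilon\sum_w b_w)a_v$, for $a\in\sigma$ and
$b\in\sigma^*$, identifies $\sigma\times\sigma^*$ with~$\cl\cse\sigma$. For
$\tau\subset\sigma$ the {\em face\/}
\[
  F(\tau,\sigma)=\tau\times\sigma^*=\cl\cse\tau\cap\cl\cse\sigma
\]
is a cone over the union of the other faces $F(\tau',\sigma')$ with
$\tau'\subset\tau$ and $\sigma'\supset\sigma$. Its remaining points are those
with $(\smin,\smax)=(\tau,\sigma)$. The tile~$C$ of an arrow $\tau\to\sigma$
has the {\em entrance set\/} and {\em exit set\/}
\begin{align*}
  C^+&=\tau\times(\partial\tau^*\setminus\inte\sigma^*)\;\cup\;
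       \sigma\times\partial\sigma^*,\\
  C^-&=\partial\tau\times\tau^*\;\cup\;
       (\partial\sigma\setminus\inte\tau)\times\sigma^*,
\end{align*}
where the boundary of a dual cone means its base. The next lemma allows us to
ignore the subdivision of an arrow tile into two $\epsilon$-cells.

\begin{lemma}[Admissibility Depends Only on the Tiles]
\label{lem:redraw}
Suppose that every~$\sigma^*$ is a topological ball of dimension $n-\dim\sigma$
bounded by its base. Consider a flow on~$|\cX|$ with no half-orbit in an arrow
tile. Assume that the orbit of each point which lies in several tiles comes
from the interior of the tile of~$\smax$ and moves at once into the interior of
the tile of~$\smin$. Then the flow is conjugate to a strongly admissible one by
a homeomorphism which preserves every tile.
\end{lemma}
\begin{proof}
Let~$C$ be the tile of $\tau\to\sigma$. The sphere~$\partial\sigma^*$ is
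bicollared in~$\partial\tau^*$, as one sees by scaling either the coordinate of
the vertex $\sigma\setminus\tau$ or the coordinates outside~$\sigma$. By the
Schoenflies theorem~\cite{brown} we may therefore identify~$C$ with
$D^{\dim\tau}\times D^{n-\dim\sigma}\times[-1,1]$, with coordinates $(x,y,z)$,
so that $\cl\cse\tau=\{z\le0\}$, $\cl\cse\sigma=\{z\ge0\}$, and
\[
  C^+=\{z=-1\}\cup\{|y|=1\},\qquad C^-=\{z=1\}\cup\{|x|=1\}.
\]
The vector field $(x,\,-y,\,1+5z^2-2|x|^2-2|y|^2)$ enters through~$C^+$, leaves
through~$C^-$, and has no half-orbit in~$C$. It satisfies $\dot z<0$ on
$\partial C\cap\{z=0\}$, so its orbits start and end in the required
$\epsilon$-cells.

For this model and for the given flow the exit time is continuous, since~$C^-$
is closed. After normalizing time, both flows parametrize~$C$ by
$C^+\times[0,1]$, with the segments over~$\partial C^+$ collapsed. The two
parametrizations agree at time zero. At time one they differ by a homeomorphism
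of the disc~$C^+$ which fixes its boundary. The Alexander isotopy therefore
gives a homeomorphism of~$C$ which fixes~$\partial C$ and maps orbits to model
orbits. We apply it in every arrow tile.
\end{proof}

\subsection{Smale Flows}

We use the following standard facts; see~\cite{fh} for general background.
Stable and unstable manifolds of orbits include the flow direction.
\begin{itemize}
\item[(S1)] There is a filtration $\emptyset=W_0\subset\dots\subset W_l=M$ by
compact submanifolds, whose disjoint boundaries~$\Sigma_i$ are crossed
transversally and inward, such that the maximal invariant set of
$W_i\setminus\inte W_{i-1}$ is a basic set~$\Lambda_i$.
\item[(S2)] A nonstationary basic set~$\Lambda$ has a smooth
cross-section~$\Theta$ which meets all its orbits and for which
$\Omega=\Lambda\cap\Theta$ is compact. This is a locally maximal hyperbolic set
of the return map~$P$, conjugate to a subshift of finite type~\cite{bowen}. We
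write~$u$ and~$s$ for its unstable and stable dimensions.
\item[(S3)] A smooth flow with a hyperbolic chain recurrent set and transverse
stable and unstable manifolds is structurally stable~\cite{robinson}.
\item[(S4)] (Inclination lemma.) Let $z_\nu\in\Sigma_i$ converge to a point
of~$W^s(\Lambda_i)$, and let subspaces $V_\nu\subset T_{z_\nu}\Sigma_i$ converge
to a subspace transverse to its stable manifold. Suppose that
$t_\nu\to\infty$, that $\phi_{t_\nu}(z_\nu)\notin\inte W_{i-1}$, and that these
points converge to~$z$. Then $z\in W^u(\Lambda_i)$, and every limit of
$D\phi_{t_\nu}V_\nu$ contains the tangent space of the unstable manifold at~$z$.
If~$\Lambda_i$ is nonstationary, this is understood modulo the flow direction.
\end{itemize}
Definition~\ref{def:exact} refers only to oriented orbits. In proving
Theorem~\ref{thm:main} we may thus replace~$\phi$ by any topologically
equivalent flow.

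\section{Squeezing the Basic Sets}
\label{sec:squeeze}

In this section we cover the nonstationary basic sets by small boxes, and we
show that the hyperbolicity in these boxes can be increased without bound and
without changing the flow up to equivalence. This is the only place where
tameness is used.

\subsection{Charts and Boxes}

Let~$\Lambda$, $\Theta$, $\Omega$, and~$P$ be as in~(S2).

\begin{definition}[Charts and Fitted Basic Sets]
An {\em unstable chart\/} consists of the following data.
\begin{itemize}
\item For each $z\in\Omega$, a smooth closed $u$-disc $a(z)\ni z$ in the unstable
manifold of~$z$, called a {\em plaque\/}. Plaques are equal or disjoint, and they
depend continuously on~$z$ in the $C^1$ topology.
\item A smooth map~$x$ from a neighborhood of the union of the plaques to~$\R^u$,
which takes every plaque diffeomorphically onto~$D^u$, and~$\Omega$
into~$\inte D^u$.
\end{itemize}
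The chart is {\em nested at time~$g$\/} if~$P^{-g}$ maps every plaque~$a(P^gz)$
into the interior of~$a(z)$, with derivative of norm less than one in the
coordinate~$x$. Stable charts, with coordinate~$y$, are defined by reversing time.
We call~$\Lambda$ {\em fitted\/} if, for some cross-section, it has charts of both
kinds which are nested at time one.
\end{definition}

A closed orbit is fitted, with round discs for adapted norms as plaques.

Every basic set of a tame flow has charts. To see this, partition~$\Omega$ into
small open and closed rectangles for the local product structure. Cover one
unstable fiber of a rectangle by disjoint small balls in its leaf, each of which
meets the fiber, and extend their coordinates to a smooth map~$x$. The condition
$|x|\le1$ then cuts out balls which cover all nearby fibers as well. The space
of fibers is compact and totally disconnected, so it splits into finitely many
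open and closed sets on which this works. The resulting families of balls are
compact and disjoint, and thus the maps~$x$ can be given disjoint domains.

Charts are nested at all times $g\ge g_0$, for some~$g_0$. We now choose an open
and closed {\em marker set\/} $Y\subset\Omega$. If~$\Lambda$ is fitted, we take
$g_0=1$ and $Y=\Omega$. Otherwise we use Krieger's marker
lemma~\cite[Lemma~10.1.8]{lm}. It provides a set~$Y$ with return times at
least~$g_0$, such that along every sufficiently long orbit segment which
misses~$Y$ the symbol sequence is periodic, with period less than~$g_0$. Only
finitely many orbits miss~$Y$. They are periodic, and we call them
{\em exceptional\/}.

Let $R=D^u\times D^s$, with the norm $\max(|x|,|y|)$. The following boxes carry
cross coordinates in the sense of Shilnikov.

\begin{lemma}[Boxes of Depth~$N$]
\label{lem:boxes}
There are $\rho,\lambda<1$ such that for all large~$N$ the set~$Y$ is covered by
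finitely many disjoint boxes $R_j\subset\Theta$, each of which is identified
with~$R$ by $(x\circ P^N,y\circ P^{-N})$. The boxes shrink to~$Y$ as
$N\to\infty$. The first returns to their union split into branches~$e$, called
{\em edges\/}. An edge from~$R_j$ to~$R_{j'}$ takes $(x,y)$ to $(x',y')$ exactly if
\begin{equation}
\label{eq:cross}
  (x,y')=F_e(x',y),
\end{equation}
where $F_e=(F_e^x,F_e^y):R\to\inte\rho R$ is smooth and $\|DF_e\|\le\lambda$. If
$Y=\Omega$, the edges form a finite, strongly connected graph. In general, the
points of a box which converge to an exceptional orbit without a further return
form finitely many graphs $x=F(y)$ with the same bounds, and likewise in
backward time.
\end{lemma}
\begin{proof}
Let $z\in Y$. The fibers of~$y$ near the stable plaque of~$P^{-N}z$ are $u$-discs
transverse to it. By the inclination lemma for~$P$, their images under~$P^N$
contain discs which are $C^1$-close to the local unstable manifold of~$z$.
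Similarly, the fibers of~$x$ near~$a(P^Nz)$ give discs close to the local stable
manifold. Two such discs meet once and transversally. This defines an embedded
box around~$z$ of exponentially small diameter. If two boxes meet, then their
plaques at the times~$\pm N$ are close, so the boxes coincide by the uniqueness
of the intersection points. By compactness, there are finitely many boxes.

By~(S1), an orbit segment between two boxes stays close to~$\Lambda$. Suppose it
consists of~$g$ iterates of~$P$. By local product structure, it is shadowed
during the times $-N,\dots,N+g$ by a point $z\in Y$ with first return time~$g$,
which visits the same two boxes. As above, the segments which shadow~$z$ are
parametrized by $(x\circ P^{N+g},y\circ P^{-N})\in R$. This gives~\eqref{eq:cross}.
As $N\to\infty$, the map~$F_e$ becomes $C^1$-close, uniformly in~$g$, to the
product of the two contractions provided by nestedness. The bounds follow.

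The case of no return is the same with $g=\infty$. It produces finitely many
graphs, because the future symbol sequence becomes periodic after a bounded
time. Strong connectivity follows from the transitivity of~$\Lambda$.
\end{proof}

\subsection{The Deformation}

From now on $(x,y)$ denotes the coordinates in a box. Fix
$\rho<\rho_1<\rho_2<1$ and a smooth nonincreasing function~$\chi$ which equals
one on $[0,\rho_2]$ and vanishes near~$1$. For $\delta,\eta\in[0,1]$ let
\begin{gather*}
  w_\delta(x,y)=1-(1-\delta)\chi(|x|)\chi(|y|),\\
  I_\delta(x,y)=(w_\delta x,\,y),\qquad O_\eta(x,y)=(x,\,w_\eta y).
\end{gather*}
These maps have a common Lipschitz constant $L\ge1$. On~$\rho_2R$ they are given
by $(\delta x,y)$ and $(x,\eta y)$, and for positive parameters they are
diffeomorphisms which equal the identity near~$\partial R$.

We change the flow in a short flow box over each~$R_j$ by suspending these
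isotopies. An orbit which arrives at~$I_\delta(m)$ then runs through a middle
part of the flow box at the point~$m$, and it leaves at~$O_\eta(m)$. Each basic
set has its own parameters $\delta_i,\eta_i$. The value $\eta=0$ does not give a
flow, but it still defines forward orbits and smooth forward holonomy maps.

In addition, we insert a diffeomorphism~$G_i$ at each level~$\Sigma_i$. It is the
time-one map of a linear combination of finitely many fixed vector fields which
span~$T\Sigma_i$, with coefficients in a small ball. For positive
$\delta_i,\eta_i$ we obtain a connected family of smooth {\em deformed flows\/},
which contains~$\phi$.

\begin{proposition}[Squeezing Preserves the Flow]
\label{prop:squeeze}
If~$N$ is large and the ball of coefficients is small, then every deformed flow
with $\delta_i,\eta_i\in(0,1]$ is a Smale flow which is topologically equivalent
to~$\phi$.
\end{proposition}
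\begin{proof}
By~(S3) and connectedness, it suffices to verify hyperbolicity and
transversality for all members of the family.

\step{(i) Hyperbolicity.}
The filtration is unchanged. A middle point which is followed by another box has
$|x|<\rho$, and one which is preceded by a box has $|y|<\rho$. The same holds for
points which are asymptotic to exceptional orbits. Hence the maximal invariant
set~$\Lambda_i'$ between~$\Sigma_i$ and~$\Sigma_{i-1}$ meets the middle parts
only in~$\inte\rho R$. There, the transitions have the cross maps
$F_e(\delta x',\eta y)$. These are contractions, which is the usual cone
condition, and between boxes the flow is unchanged. Thus~$\Lambda_i'$ is
hyperbolic, and its orbits have the same description by edges as those
of~$\Lambda_i$.

\step{(ii) Reduction of transversality to a claim.}
Consider a sequence of deformed flows with $N\to\infty$, with
$G_i\to\mathrm{id}$, and with arbitrary positive $\delta_i,\eta_i$. We claim:
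{\em If $z_\nu\to z$ in a level~$\Sigma_i$, then every limit of the tangent spaces
of the deformed unstable manifolds at~$z_\nu$ contains the tangent space of the
unstable manifold of~$\phi$ at~$z$.\/} The same then holds for stable manifolds
by symmetry. Every orbit outside the sets~$\Lambda_i'$ crosses a level, so a
sequence of tangencies would produce a tangency of~$\phi$. It remains to prove
the claim.

We use downward induction and let $z\in\Sigma_{i-1}$. If
$z\notin W^u(\Lambda_i)$, the backward orbits reach~$\Sigma_i$ in bounded time and
miss all boxes, so the induction hypothesis applies. Now let
$z\in W^u(\Lambda_i)$, and suppose that the backward orbits reach~$\Sigma_i$.
They then do so near~$W^s(\Lambda_i)$. By induction and the transversality
of~$\phi$, their unstable tangent spaces contain subspaces
$V_\nu\subset T\Sigma_i$ which converge to a complement of the stable tangent
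space. If the orbits meet no box, then~(S4) proves the claim.

\step{(iii) Orbits which meet boxes.}
Let $(x_1,y_1),\dots,(x_k,y_k)$ be the middle points of the orbit. Follow a vector
of~$V_\nu$ modulo the flow direction, and normalize it so that the larger of its
norms at~$\Sigma_i$ and~$\Sigma_{i-1}$ is one. Put $b=\max(|dy_1|,|dx_k|)$. In the
relation~\eqref{eq:cross} between the visits~$t$ and~$t+1$, the two arguments are
functions of~$x_{t+1}$ alone and of~$y_t$ alone. These functions have Lipschitz
constant at most one, except for those of~$x_k$ and~$y_1$, where it is at
most~$L$. Since $\lambda<1$, all $|dx_t|$ and $|dy_t|$ are at most~$Lb$. Therefore
the incoming value of~$|dx|$ at the first box and the outgoing value of~$|dy|$ at
the last box are at most~$L^2b$.

Continue the segment from~$\Sigma_i$ to the first box by~$N$ returns of the
undeformed flow. By the hyperbolicity of~$\Lambda_i$, the stable component of our
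vector is bounded along this segment. At its end, the unstable component is
controlled by the stable one and by~$|dx|$, and it decays exponentially in
backward time. Since~$y_1$ is measured~$2N$ returns before the end, we get
\[
  |dy_1|\le K\left(1+\lambda_0^{N}L^2b\right),
\]
with~$K$ and $\lambda_0<1$ independent of~$\nu$. By symmetry, $|dx_k|$ satisfies
the same estimate. Hence~$b$ is bounded, and so is the vector along the initial
and the final undeformed segment.

The lengths of these segments tend to infinity. Every limit of the initial
vectors thus has a bounded forward orbit, so it is tangent to a stable manifold.
It also lies in $\lim V_\nu$, and so it vanishes. Consequently, the final vectors
have norm one. Their limits have bounded backward orbits and are tangent to the
unstable manifold of~$z$. Since $\dim V_\nu=u$, this proves the claim.

Finally, suppose that the backward orbits never reach~$\Sigma_i$. We then follow
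vectors tangent to the deformed unstable manifold. The cone condition bounds all
middle coordinates by $L|dx_k|$, and the argument for the final segment applies
with $b=|dx_k|$. If no box is met, the claim is just the continuity of the
unstable manifolds of~$\Lambda_i$.
\end{proof}

\subsection{Reduction to Fitted Basic Sets}

Our first application of Proposition~\ref{prop:squeeze} removes the exceptional
orbits.

\begin{proposition}[Tame Flows Are Equivalent to Fitted Ones]
\label{prop:fitted}
Every tame Smale flow is topologically equivalent to a Smale flow whose
nonstationary basic sets are all fitted.
\end{proposition}
\begin{proof}
Fix~$N$ as in Proposition~\ref{prop:squeeze}. Let~$\cU$ be the union of the discs
$\{y=0\}$ on the outgoing sides of the boxes, and let~$\cS$ be the union of the
discs $\{x=0\}$ on their incoming sides. By Lemma~\ref{lem:boxes}, only finitely
many orbits lead from~$\cU$ to an exceptional orbit~$\gamma$ without meeting
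another box, and~$\cU$ is transverse to~$W^s(\gamma)$ along them. The analogous
statement holds for~$\cS$. At a point of~$\gamma$, choose small round stable and
unstable plaques whose boundaries miss these orbits. Let~$R_\gamma$ be the
associated box of depth~$N'$ for the return map of~$\gamma$.

Every heteroclinic or homoclinic orbit between exceptional orbits meets~$Y$. For
large~$N'$, compactness and the inclination lemma therefore give the following.
\begin{itemize}
\item Two successive visits to $\bigcup R_\gamma$ with no box~$R_j$ between them are
related by the return map of a single~$\gamma$.
\item The orbits coming from~$\cU$ meet~$R_\gamma$ in nearly horizontal graphs
over~$D^u$, which stay uniformly away from $\{|y|=1\}$. The holonomy from such a
graph back to~$\cU$ is a strong contraction. The symmetric statement holds
for~$\cS$.
\end{itemize}
Now let $\delta=\eta$ be small. The unstable leaves of the deformed basic set over
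$|x|\le\rho_1$ leave the boxes $C^1$-close to~$\cU$, and its stable leaves over
$|y|\le\rho_1$ arrive $C^1$-close to~$\cS$. Hence this set meets~$R_\gamma$
uniformly far from the boundary, and its leaves cross~$R_\gamma$ as graphs.

Take the middle boxes~$\rho_1R$ and the boxes~$R_\gamma$, slightly enlarged, as a
new cross-section, with the leaves across these boxes as plaques. Consider the
map from an unstable plaque back to the previous box. Its derivative
is~$O(\delta)$ if the plaque lies in a middle box. It is small by the choice
of~$N'$ if the map leads from~$R_\gamma$ to a middle box. In both cases the image
is a small disc which meets the basic set, and so it lies inside a plaque. In the
remaining case the map leads from~$R_\gamma$ to itself, and Lemma~\ref{lem:boxes}
applies. Stable plaques are treated in the same way. Thus both charts are nested
at time one.
\end{proof}

From now on all nonstationary basic sets are fitted. We use new boxes with
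$Y=\Omega$, and we fix their depth according to Proposition~\ref{prop:squeeze}.
The orbits of each deformed basic set then correspond bijectively to the
bi-infinite edge paths in a finite graph, modulo shift.

\section{Block Systems}
\label{sec:blocks}

We now construct blocks which are attached to each other like products. Every
rest point gives one block. Every box gives two, which are blocks for an
auxiliary flow~$\psi$ with two additional rest points in the box.

\subsection{Blocks and Patterns}

A {\em block\/} of index~$k$ for~$\psi$ is a smoothly embedded product
$B=D\times\Delta$ of unit discs of dimensions~$k$ and $n-k$. We require
that~$\psi$ enters transversally through $D\times\partial\Delta$ and leaves
transversally through $\partial D\times\Delta$. The projection $\pi:B\to D$ is
extended smoothly to a neighborhood, and we require that $\pi/|\pi|$ is constant
along orbits near the exit face.

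Let $B_1,B_2,\dots$ be disjoint blocks, and let~$Z$ be a cross-section all of
whose forward orbits meet the interior of a block. Let $A_q\subset Z$ be the
closed set of points whose forward orbit meets~$B_q$ before it meets the interior
of any block. Evaluating~$\pi_q$ at the entrance point defines a germ~$f_q$ of a
smooth map along~$A_q$. We call $(A_q,f_q)_q$ the {\em pattern\/} on~$Z$. Patterns
can be pulled back by smooth maps. A pattern is {\em regular\/} if each~$f_q$ is
a submersion along~$A_q$.

\begin{definition}[Block System]
The blocks form a {\em block system\/} if the following holds for every~$p$. The
forward orbits leaving~$B_p$ meet only blocks~$B_q$ with $q<p$, and each of them
meets the interior of one. Near the exit face, the pattern on $\{|\pi_p|=1\}$ is
the pullback under~$\pi_p$ of a regular pattern $(A_{pq},g_{pq})_{q<p}$
on~$\partial D_p$. The system is {\em complete\/} if every forward orbit meets the
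interior of a block.
\end{definition}

The patterns of a block system have a simple local form. Let~$r$ be the largest
index with $z\in A_r$. If $|f_r(z)|<1$, then only~$A_r$ occurs near~$z$. Otherwise,
near~$z$ and for $q<r$ we have
\begin{equation}
\label{eq:local}
\begin{gathered}
  A_r=\{|f_r|\le1\},\qquad
  A_q=\{|f_r|\ge1,\ f_r/|f_r|\in A_{rq}\},\\
  f_q=g_{rq}(f_r/|f_r|).
\end{gathered}
\end{equation}
In both cases~$f_r$ determines the pattern near~$z$. All patterns below have
this form.

\begin{lemma}[Extension of Pattern-Preserving Maps]
\label{lem:extend}
Let~$S$ be a closed manifold with a regular pattern, and let~$Z_0$ be a compact
submanifold of a manifold~$Z$ with a pattern. Every smooth pattern-preserving map
$Z_0\to S$ extends to such a map on a neighborhood of~$Z_0$.
\end{lemma}
\begin{proof}
Start with any smooth extension~$\theta$, and suppose that it preserves the
pattern near $Z_0\cap\bigcup_{r'>r}A_{r'}$. Denote the maps of the pattern on~$S$
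by~$g_q$. Choose a cutoff function~$\beta$ which equals one near $Z_0\cap A_r$. If
its support is small enough, then $g_r\theta=f_r$ holds on
$Z_0\cap\operatorname{supp}\beta$, and also near those points of this set which lie
in some~$A_{r'}$ with $r'>r$. Since~$g_r$ is a submersion, we can move~$\theta(z)$
along the horizontal lift of the segment from~$g_r\theta(z)$ to
$(1-\beta(z))g_r\theta(z)+\beta(z)f_r(z)$. This changes nothing on~$Z_0$ or near the
points already treated, and it achieves $g_r\theta=f_r$ near $Z_0\cap A_r$. In view
of~\eqref{eq:local}, downward induction on~$r$ completes the proof.
\end{proof}

Suppose that~$\theta$ maps the hypersurface $\{|\pi|=1\}$ to~$\partial D$ and is
close to~$\pi$. We {\em adjust~$\pi$ to~$\theta$\/} as follows. Extend~$\theta$
along orbits to a fixed collar, keep~$|\pi|$, and replace $\pi/|\pi|$ by a
normalized convex combination of $\pi/|\pi|$ and~$\theta$ which equals~$\theta$ near
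the hypersurface and $\pi/|\pi|$ outside the collar.

\begin{lemma}[Product Structure of the Attaching Spheres]
\label{lem:product}
In a block system there are compact manifolds~$Q_{pq}$ and identifications
$A_{pq}=D_q\times Q_{pq}$, under which~$g_{pq}$ is the projection, with the
following properties.
\begin{itemize}
\item[(a)] For $q<r<p$, the set
$A_{pq}\cap A_{pr}=A_{rq}\times Q_{pr}=D_q\times Q_{rq}\times Q_{pr}$ is included
in~$A_{pq}$ by an embedding $Q_{rq}\times Q_{pr}\to\partial Q_{pq}$. These
embeddings are associative.
\item[(b)] The boundary of~$Q_{pq}$ is the disjoint union of the sets
$Q_{rq}\times\inte Q_{pr}$.
\item[(c)] All~$D_p$ and~$Q_{pq}$ have PL structures for which these maps are PL and
each~$D_p$ is a PL ball.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on~$p$, and for fixed~$p$ downward induction on~$q$.
By~\eqref{eq:local} and regularity, $A_{pq}$ is a manifold with corners. Its faces
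are $\{|g_{pq}|=1\}$ and the sets $A_{pq}\cap A_{pr}$ with $r>q$. The map~$g_{pq}$ is
a submersion on~$A_{pq}$, on the latter faces, and on their intersections. These
faces have already been trivialized over~$D_q$, and by induction the
trivializations agree on intersections. Extend the corresponding connections to a
connection on $A_{pq}\to D_q$. Radial parallel transport from
$Q_{pq}=g_{pq}^{-1}(0)$ then gives~(a) and~(b).

In the same induction, the product triangulations of the faces form a piecewise
smooth triangulation of~$\partial Q_{pq}$. We extend it by products over a collar
of the faces, and then to~$Q_{pq}$ by the relative form of Whitehead's
theorem~\cite[\S10]{munkres}. The sets $D_q\times Q_{pq}$ now triangulate
$\partial D_p$ piecewise smoothly, and this triangulation extends to~$D_p$.
\end{proof}

\subsection{The Two Blocks of a Box}
\label{sec:twoblocks}

On $\R^u\times\R^s\times\R$ let~$\psi$ be generated by $(x,-y,z^2-1)$. Choose a
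smooth convex body~$\Delta^-$ around $(0,-1)$ in $(y,z)$-space. We require that
it is invariant under~$O(s)$ and under reflection in $\{z=-1\}$, and that near
$y=0$ its boundary lies in $\{z=-1\pm1/2\}$. Put
\[
  B^-=D^u\times\Delta^-,\qquad
  B^+=\left\{|x|^2+(z-1)^2\le1/4,\ |y|\le c_0\right\},
\]
with~$c_0$ small. These are blocks of indices~$u$ and $u+1$. Their projections
are~$x$ and $(x,z)$, where the latter is followed by a diffeomorphism
onto~$D^{u+1}$ which makes the flow radial near the boundary. The orbits
from~$B^+$ to~$B^-$ end on the flat top of~$B^-$. They start over a $u$-disc
in~$\partial D^{u+1}$, which we call the {\em window\/}. Let~$U$ be the union
of~$B^-$, $B^+$, and these orbit segments.

Now add a bump function $\beta(x,z)\beta'(|y|)$ to the last component of the vector
field. We choose its support in~$\inte U$, take $\beta'=1$ near zero, and make
$\dot z>0$ on the $z$-axis. No half-orbit of this {\em cancelled flow\/} stays
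in~$U$, and no orbit which leaves~$U$ returns. Near $y=0$ it is the product of
$\dot y=-y$ with the reduced flow of $(x,z^2-1+\beta)$. The reduced flow enters the
projection of~$U$ only through the bottom $\{z=-3/2\}$. Let $X(x,z)$ be the value
of~$x$ there, let $t(x,z)$ be the time elapsed since then, and put $Y=e^ty$. (The
marker set is no longer needed, so we reuse this letter.) We use these formulas
where orbits leave~$U$, and we extend $(X,Y)$ as first integrals of the cancelled
flow. This exhibits a neighborhood of~$U$ as part of a flow box with transverse
coordinates $(X,Y)$. For some $c>0$ it has the following properties.
\begin{itemize}
\item[(M1)] On the exit face of~$B^-$ we have $|X|>c$ and $X/|X|=x$. On the exit face
of~$B^+$, outside the open window, $X$ is the composition of the projection with a
local diffeomorphism, which covers $\{|X|\le c\}$ once. Near the window, the
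entrance coordinate of~$B^-$ also factors through the projection of~$B^+$ by a
local diffeomorphism.
\item[(M2)] For an orbit arriving from outside~$U$, the projection of its entrance
point into the first block is a submersive function of $(X,Y)$. By symmetry, it
depends only on $(X,|Y|)$.
\item[(M3)] An orbit with $|Y|\le c$ which meets~$U$ enters through the flat bottom
of~$B^-$, and then this function depends only on~$X$. If in addition $|X|\le c$,
then the orbit of the cancelled flow meets~$\inte B^-$, and it leaves~$U$ through
the interior of the exit face of~$B^+$.
\end{itemize}

We insert this model into the middle part of a box by a map
$(X,Y)\mapsto(\kappa(X),\kappa'(Y))\in\inte\rho_2R$, so that the orbits of the
cancelled flow become the given orbits. Here~$\kappa$ and~$\kappa'$ are embeddings
of large balls which fix the origin, and~$\kappa'$ is radial. They send
$\{|X|\ge c/2\}$ and $\{|Y|\ge c/2\}$ into thin collars of the spheres of
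radius~$\rho_1$, which will be specified below. In the box~$R_j$ we obtain
blocks~$B_{j^-}$ and~$B_{j^+}$ and a set~$U_j$.

\subsection{Existence of Block Systems}

We order the blocks according to the filtration. Within one basic set, all
blocks~$B_{j^-}$ precede all blocks~$B_{j^+}$.

\begin{proposition}[Existence of a Complete Block System]
\label{prop:blocks}
There are a deformed flow~$\phi'$ and insertions of the model into all boxes such
that the resulting flow~$\psi$ has a complete block system. It consists of a
small block around each rest point of~$\phi'$, whose index is the Morse index, and
of the blocks~$B_{j^\pm}$ with slightly adjusted projections.

For boxes $j,j'$ of the same basic set, the components of $A_{j^+j'^-}$ other than
the window correspond bijectively to the edges from~$j$ to~$j'$. An orbit of the
basic set which follows an edge leaves~$U_j$ over the corresponding component and
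proceeds directly to~$B_{j'^-}$.
\end{proposition}
\begin{proof}
We go through the filtration twice. On the way down we choose~$G_i$
and~$\delta_i$, keeping all $\eta_i=0$. On the way up we choose the blocks and
the~$\eta_i$.

\step{(i) Fronts.}
The conormal set of a smooth map into a manifold~$\Sigma$ consists of the covectors
which annihilate the image of its derivative at some point. A {\em front\/} is a
closed conic set $\Gamma\subset T^*\Sigma$ which contains the zero section and is
covered by countably many conormal sets. A map is {\em transverse\/} to~$\Gamma$ if
its conormal set meets~$\Gamma$ only in the zero section. For maps with compact
domain this is an open condition, and by Sard's theorem it holds after moving
$\Gamma$ by a generic~$G_i$. A pattern is {\em $\Gamma$-regular\/} if
$\zeta\circ Df_q\notin\Gamma$ along~$A_q$ for all~$q$ and all covectors
$\zeta\neq0$. By~\eqref{eq:local}, it suffices to test this for the first block
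which an orbit meets.

We construct fronts~$\Gamma_i$ on~$\Sigma_i$, starting from the empty level
$\Sigma_l$. In each step a front arrives from above, and~$\Gamma_i$ is its image
under~$G_i$.

\step{(ii) Going down past a rest point.}
Choose~$G_i$ so that the stable sphere in~$\Sigma_i$ is transverse to~$\Gamma_i$. The
front which arrives at~$\Sigma_{i-1}$ consists of the zero section, the holonomy
image of~$\Gamma_i$ off the stable sphere, and the conormal bundle of the unstable
sphere. It is closed by~(S4), applied to the kernels of the covectors.

\step{(iii) Going down past a nonstationary basic set.}
Consider an orbit from~$\Sigma_i$ which reaches a middle point in~$\rho_2R$, with
first coordinate~$x$, and whose earlier middle points avoid~$\rho R$. If there is a
previous middle point, it has $|x|<\rho$, hence $|y|>\rho$, and so it has no
predecessor. Thus the orbit first arrives at a box in one of the points
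\begin{equation}
\label{eq:arrival}
\begin{aligned}
  &I_\delta(x,y), && y\in\rho_2D^s,\\
  &I_\delta\big(F_e^x(\delta x,(1-\chi(|y|))y),\,y\big), && y\in D^s .
\end{aligned}
\end{equation}
First arrivals take bounded time, because no invariant set avoids the interiors
of the boxes. So~$\Gamma_i$ is carried to a closed set over the closure of the set of
first arrivals.

For $\delta=0$, the expressions~\eqref{eq:arrival} do not depend on~$x$, and they
define finitely many maps of~$y$. Choose~$G_i$ so that these maps, and the
restrictions of the maps of the first kind to $\{|y|=\rho_1\}$, are transverse
to~$\Gamma_i$. Then fix $\delta_i>0$ so small that this remains true for every
$x\in\rho_2D^u$, and for all spheres in a collar of $\{|y|=\rho_1\}$. This is the
collar which we use for~$\kappa'$.

Call a point {\em free\/} if its forward orbit, for $\eta=0$, avoids
$\inte\rho R$ in all later boxes of~$\Lambda_i$. The free points of a compact
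cross-section form a compact set, near which the holonomy~$H$ to~$\Sigma_{i-1}$ is
a smooth map. The {\em sheet\/} of a box is the disc $\{|x|\le\rho_2,\,y=0\}$ on its
outgoing side, and its {\em rim\/} is the sphere $\{|x|=\rho_1,\,y=0\}$. The front
which arrives at~$\Sigma_{i-1}$ consists of
\begin{itemize}
\item the zero section,
\item the covectors~$\xi$ with $\xi\circ DH\in\Gamma_i$ at a free point of~$\Sigma_i$,
\item the conormal sets of the restrictions of~$H$ to the sheets and rims, taken at
free points.
\end{itemize}
This set is closed by compactness, so it is a front.

\smallskip
On the way up, we assume that a block system has been constructed in~$W_{i-1}$,
that all forward orbits there meet the interior of a block, and that the pattern
on~$\Sigma_{i-1}$ is $\Gamma_{i-1}$-regular. We establish the same for~$W_i$.

\step{(iv) Going up past a rest point.}
Choose coordinates $(x,y)$ in which the local unstable and stable manifolds are
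$\{y=0\}$ and $\{x=0\}$, and in which the flow in $\{y=0\}$ is radial near the
boundary of the small disc $D=\{|x|\le1,\,y=0\}$. By~(ii), the pattern
on~$\partial D$ is regular. Lemma~\ref{lem:extend} gives a pattern-preserving
retraction~$\theta$ onto~$\partial D$ from a neighborhood in $\{|x|=1\}$.
Adjusting~$x$ to~$\theta$ gives a map~$\pi$ which is the identity on~$D$. It is
therefore a submersion near~$D$, and we restrict it to a thin neighborhood.

For large~$t$ let $B=\pi^{-1}(D)\cap\phi_t(W_i)$. This set converges to~$D$ as
$t\to\infty$. At the points of~$\Sigma_i$ which are mapped to its entrance face, no
covector $\zeta\circ D(\pi\phi_t)$ with $|\zeta|=1$ lies in~$\Gamma_i$. Otherwise the
kernels of such covectors would converge to a subspace transverse to the stable
manifold. By~(S4), a limit of the covectors $\zeta\circ D\pi$ would then vanish
on~$TD$, which is impossible. In particular, $\pi$ is a submersion on the entrance
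face. Its fiber over zero in~$B$ is a disc in the stable manifold, so~$B$ is a block
by Ehresmann's theorem. We have just verified $\Gamma_i$-regularity for the new
block, and for the old blocks it follows from~(ii).

\step{(v) Going up past a nonstationary basic set.}
First let $\eta=0$. Points near a rim are free, so by~(iii) the pattern on each rim
is regular. By Lemma~\ref{lem:extend}, a collar of the rim in the sheet has a
pattern-preserving retraction onto the rim. By the uniqueness of collars, we can
choose~$\kappa$ so that it maps the rays in $\{|X|\ge c/2\}$ into the fibers of this
retraction. Since $O_0(x,y)=(x,0)$ on~$\rho_2R$, the pattern seen by the orbits which
leave~$U_j$ depends only on~$X$, and for $|X|\ge c/2$ only on $X/|X|$.

By~(M1), the patterns on the exit faces of~$B_{j^-}$ and~$B_{j^+}$ are thus pulled back
from the boundary spheres. They are regular there, because the patterns on rims
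and sheets are regular. For the old blocks, this follows from~(iii). For a
block~$B_{j'^-}$, it follows from~(M3), since a sheet crosses the next box in graphs
over~$x$ with $|y|<\rho$. By~(M3), orbits leaving~$B_{j^+}$ meet no
block~$B_{j'^+}$. Orbits leaving~$B_{j^-}$ have $|x|>\rho$ and meet no further box
of~$\Lambda_i$. So we have a block system. Every forward orbit in~$W_i$ meets the
interior of a new block or reaches~$W_{i-1}$.

The pattern on~$\Sigma_i$ is $\Gamma_i$-regular. If the first block met by an orbit
is old, then its initial point is free, and we use the definition of the front
in~(iii). If the first block is new, then the orbit is of one of the
types~\eqref{eq:arrival}. By~(M2) and~(M3), the covector $\zeta\circ Df$ is a nonzero
combination of~$dx$ and~$d|y|$ at the middle point. The term~$d|y|$ occurs only for
the first type, and only in the chosen collar. So this covector is conormal to one
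of the maps which were made transverse to~$\Gamma_i$.

The points of a sheet which reach the middle part of~$R_{j'}$ at $x=0$ on their next
return are the points $F_e^x(0,0)$, one for each edge~$e$ from~$j$ to~$j'$. Together
with~(M1), this gives the correspondence between edges and components.

Now we let~$\eta$ vary. The patterns on the exit face of~$B_{j^-}$ form a pattern on
its product with an interval of parameters. By Lemma~\ref{lem:extend}, the
projection at $\eta=0$ extends to a smooth family~$\theta_\eta$ of
pattern-preserving maps to the same sphere. We adjust~$\pi_{j^-}$ to~$\theta_\eta$.
The patterns on the exit faces of the blocks~$B_{j^+}$ then depend smoothly
on~$\eta$, and we adjust~$\pi_{j^+}$ in the same way. Being a block and
$\Gamma_i$-regularity are open conditions. Hence they persist for a small
$\eta_i>0$, and so does the correspondence between edges and components. The
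statement about the orbits of the basic set follows from~(M3).
\end{proof}

\section{Construction of the Exact Model}
\label{sec:model}

The remaining work is topological. We triangulate the cores of the blocks one
after the other, and we pull the resulting tiles back to~$M$.

\subsection{Triangulating One Core}

A {\em system\/}~$Q$ of dimension $k-1$ over a simplicial complex~$\cL$ consists of
compact PL manifolds~$Q_\tau$ of dimension $k-1-\dim\tau$, for $\tau\in\cL$, which
may be empty, and of compatible PL embeddings $Q_{\tau'}\to Q_\tau$ for
$\tau\subset\tau'$. We require that~$Q_\tau$ is the disjoint union of the interiors
of the~$Q_{\tau'}$ with $\tau'\supset\tau$. Its {\em realization\/}~$[Q]$ is the union
of the sets $\tau\times Q_\tau$, glued along the sets $\tau\times Q_{\tau'}$.

\begin{lemma}[Attaching a Triangulated Core]
\label{lem:core}
Suppose that~$[Q]$ is a PL sphere of dimension $k-1$. Then there is a simplicial
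complex $\cL'\supset\cL$ with the following properties. Here the simplices of
$\cL'\setminus\cL$ are called new, and dual cones are taken in~$\cL'$.
\begin{itemize}
\item[(a)] For new~$\sigma$, the cone~$\sigma^*$ is a PL ball of dimension
$k-\dim\sigma$ bounded by its base. For $\tau\in\cL$, the manifold~$Q_\tau$ is
identified, compatibly with the embeddings, with the union of the cones~$\sigma^*$
of the new simplices $\sigma\supset\tau$.
\item[(b)] For every new $k$-simplex~$\mu$, the complex $\cL'\setminus\{\mu\}$
collapses to~$\cL$. Every other new $k$-simplex is reached from~$\mu$ by exactly one
path formed by the arrows of this collapse.
\item[(c)] The set $T=\bigcup_{\sigma\ \mathrm{new}}\sigma\times\sigma^*$ is a PL ball
with boundary~$[Q]$. Every homeomorphism $[Q]\to\partial D^k$ extends to a
homeomorphism $T\to D^k$ which maps each arrow tile~$C$ to the region between two
radial graphs over a disc. The outer graph is~$C^-$, the inner one is~$C^+$, and they
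meet only along their boundary. These regions can be placed in any given collar
of~$\partial D^k$. If~$\mu$ has a facet $\tau\in\cL$, then they avoid the rays
through the interior of $\tau\times\mu^*$.
\end{itemize}
\end{lemma}
\begin{proof}
For $k=0$ we add an isolated vertex. Now let $k\ge1$.

\step{(i) The complex.}
Glue the manifolds~$Q_\tau$ along the given embeddings to a polyhedron~$S$. Choose a
triangulation~$J$ of~$S$ in which they are subcomplexes. For $\alpha\in J$ there is a
largest simplex~$\tau(\alpha)$ with $\alpha\subset Q_{\tau(\alpha)}$. For
$\tau\subset\tau(\alpha)$, let~$\alpha^\tau$ be the barycentric dual cell of~$\alpha$
in the manifold~$Q_\tau$. It is a PL ball, whose boundary is the union of the other
cells~$\alpha'^{\tau'}$ with $\alpha'\supset\alpha$ and $\tau'\supset\tau$.

These cells decompose~$S$, while the cells $\tau\times\alpha$ decompose~$[Q]$. The two
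face posets are opposite, so the two complexes have the same barycentric
subdivision. Thus~$S$ is a PL sphere. After a subdivision we may assume that~$J$ is
shellable~\cite{bm}. Then $J\setminus\{\alpha_0\}$ is collapsible, where~$\alpha_0$ is
the last facet of the shelling. With a new vertex~$v_0$, we define
\[
  \cL'=\cL\;\cup\;\{\tau\cup\alpha\mid\alpha\in J,\ \tau\subset\tau(\alpha)\}
       \;\cup\;(v_0*J).
\]
We proceed by coning, in the order of decreasing simplex dimension. This
identifies~$(\tau\cup\alpha)^*$ with~$\alpha^\tau$, and~$(v_0\cup\alpha)^*$ with the
dual cell~$\alpha^S$ of~$\alpha$ in~$S$. It also identifies~$\alpha^*$ with
$\alpha^S\times[0,1]$, because its base consists of two copies of~$\alpha^S$ and of
the cones~$\alpha'^*$ with $\alpha\subsetneq\alpha'\in J$. Finally, $v_0^*$ is the
cone over~$S$. This proves~(a).

\step{(ii) The collapse.}
Remove $v_0\cup\alpha_0$. Coning off the collapse of $J\setminus\{\alpha_0\}$ to a
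vertex, and collapsing the last edge, we remove all simplices which contain~$v_0$.
Then go through the simplices $\alpha\in J$ in the order of decreasing dimension. At
its turn, $\alpha$ has the simplex~$\tau(\alpha)$ as its link, so all simplices which
contain it can be collapsed away.

The collapses which involve $k$-simplices may be carried out first. Each new
$(k-1)$-simplex lies in exactly two $k$-simplices, so these collapses follow a
spanning tree of the new $k$-simplices. Moving the root of this tree to~$\mu$ does not
change the remaining complex. This proves~(b).

\step{(iii) The tiles.}
Let $\cL=\cL^0\subset\dots\subset\cL^t=\cL'\setminus\{\mu\}$ be the reversed collapse,
and let~$C_i$ be the tile of the $i$th arrow. By~(a), this is a PL ball with
hemispheres~$C_i^\pm$. Put
\[
  Z_i=\{\smin\in\cL^i,\ \smax\notin\cL^i\}.
\]
Then $Z_0=[Q]$ and $Z_t=\partial\mu\times\mu^*$, and~$Z_i$ arises from~$Z_{i-1}$ by
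replacing~$C_i^-$ with~$C_i^+$. Hence~$T$ is obtained from~$\mu\times\mu^*$ by
attaching balls along boundary discs, and it is a ball bounded by~$Z_0$.

Suppose that~$Z_{i-1}$ has been mapped to a radial graph. Push this graph slightly
inward, precisely over the interior of~$C_i^-$. By coning, we extend the map first
to~$C_i^+$ and then to~$C_i$. At the end we extend it over~$\mu\times\mu^*$. The
interior of $\tau\times\mu^*$ meets no~$C_i^-$, so it is never pushed. This proves~(c).
\end{proof}

\subsection{The Triangulation and the Vector Field}

Let~$\phi'$, $\psi$, and the blocks~$B_p$ be as in Proposition~\ref{prop:blocks}, and
write~$k_p$ for the index of~$B_p$. The two flows agree outside compact sets
$K_j\subset\inte U_j$.

We first extend the blocks to handles~$H_p$, and we write
$M_p=H_1\cup\dots\cup H_p$. For $z\in B_p$ let~$e(z)$ be the time which its
$\psi$-orbit needs to reach the exit face, and let~$\ell(z)$ be the time from there
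to~$M_{p-1}$. For small $e_0>0$, let~$H_p$ be the image of~$B_p$ under the embedding
\[
  z\mapsto\psi\big(\ell(z)\max\{0,1-e(z)/e_0\},\,z\big),
\]
which is understood to be the identity where $e(z)\ge e_0$. We transfer the
projection~$\pi_p$ and the product structure to~$H_p$. By induction, the following
statements hold.
\begin{itemize}
\item[(H1)] We have $H_p\cap M_{p-1}=\partial D_p\times\Delta_p\subset\partial M_{p-1}$,
and the orbits of~$\psi$ cross~$\partial M_p$ inward at once.
\item[(H2)] For $q<p$ we have $H_p\cap H_q=A_{pq}\times\Delta_p$, and
$\pi_q=g_{pq}\pi_p$ on this set.
\item[(H3)] Over a collar of~$\partial D_p$, the projection of a $\psi$-orbit moves
radially outward.
\end{itemize}
The last~$M_p$ equals~$M$. Otherwise a backward limit set would avoid the interiors
of all blocks, contrary to completeness. If~$e_0$ is small, then~$K_j$ lies in the
interior of $H_{j^-}\cup H_{j^+}$, and it meets their intersection only over the
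open window.

\begin{proposition}[The Flow Is Adapted to a Tiling]
\label{prop:tiling}
There are complexes $\cL_1\subset\cL_2\subset\dots\subset\cX$, a combinatorial vector
field~$\cV$ on~$\cX$, and a homeomorphism $h:|\cX|\to M$ with the following properties.
\begin{itemize}
\item[(a)] The complex~$\cL_p$ arises from~$\cL_{p-1}$ by Lemma~\ref{lem:core}, with a
distinguished $k_p$-simplex~$\mu_p$. The field~$\cV$ consists of the arrows of the
collapses, an arrow $\mu_{j^-}\to\mu_{j^+}$ for each box, and a critical
simplex~$\mu_p$ for each rest point of~$\phi'$.
\item[(b)] The dual cones of~$\cX$ are balls, and $h^{-1}\phi'_th$ crosses the tile
boundaries, as required in Lemma~\ref{lem:redraw}.
\end{itemize}
\end{proposition}
\begin{proof}
\step{(i) The complex.}
We construct~$\cL_p$ together with a homeomorphism $c_p:T_p\to D_p$ as in
Lemma~\ref{lem:core}(c). In this proof, if~$\sigma$ is new in step~$q$,
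then~$\sigma^*$ denotes its dual cone in~$\cL_q$. At step~$p$ we put
\begin{equation}
\label{eq:system}
  Q_\sigma=\sigma^*\times Q_{pq}
  \qquad\text{for $\sigma$ new in step $q<p$.}
\end{equation}
If $\tau\subset\sigma$ is new in the same step, the embedding $Q_\sigma\to Q_\tau$ is
the obvious one. If~$\tau$ is new in step $r<q$, it is the composition
\[
  \sigma^*\times Q_{pq}\;\subset\;\tau^*\times Q_{qr}\times Q_{pq}
  \;\subset\;\tau^*\times Q_{pr}
\]
of the embeddings from Lemma~\ref{lem:core}(a) and Lemma~\ref{lem:product}(a). These
two lemmas also show that~$Q_\tau$ is the disjoint union of the interiors of
the~$Q_\sigma$ with $\sigma\supset\tau$. Thus~\eqref{eq:system} is a system
over~$\cL_{p-1}$.

Its realization is $\bigcup_qT_q\times Q_{pq}$, and the maps $c_q\times\mathrm{id}$
combine to a homeomorphism onto $\partial D_p=\bigcup_qD_q\times Q_{pq}$. Repeating
this construction with PL homeomorphisms $T_q\to D_q$, chosen inductively by coning,
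shows that~$[Q]$ is a PL sphere. So Lemma~\ref{lem:core} provides~$\cL_p$ and an
extension~$c_p$ of our homeomorphism.

The simplex~$\mu_p$ is chosen arbitrarily, unless $p=j^+$. In that case the window is
a point~$a$ of the finite set $Q_{j^+j^-}=Q_{\mu_{j^-}}$, and we take
$\mu_{j^+}=\mu_{j^-}\cup a$. We place the tiles of the collapse inside the collar
from~(H3). By Lemma~\ref{lem:core}(c), we can also keep them away from the projections
of the sets~$K_j$.

\step{(ii) The homeomorphism.}
For $\tau\subset\sigma$, with~$\sigma$ new in step~$p$, consider the closed ball
\[
  F'(\tau,\sigma)=c_p(\tau\times\sigma^*)\times\Delta_p\subset H_p .
\]
A point $z\in M$ lies in $D_r\times\inte\Delta_r$ exactly for the largest~$r$ with
$z\in H_r$. Hence the interiors of these balls partition~$M$. Let~$z$ be interior to
$F'(\tau',\sigma')$, with~$\sigma'$ new in step~$r$. We claim that
$z\in F'(\tau,\sigma)$ if and only if $\tau'\subset\tau$ and $\sigma'\supset\sigma$.
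For $r\le p$ this is clear. For $r>p$, property~(H2) shows that
$z\in F'(\tau,\sigma)$ means $c_r^{-1}\pi_r(z)\in\tau\times Q_\sigma$, where~$Q$ is the
system of step~$r$. The claim then follows from Lemma~\ref{lem:core}(a).

Thus the balls~$F'(\tau,\sigma)$ have the same incidences as the faces~$F(\tau,\sigma)$
of~$|\cX|$. Coning in the order of increasing dimension gives a homeomorphism~$h$
which maps each face onto the corresponding ball. The dual cones of~$\cX$ are the faces
with $\dim\tau=0$, so they are balls. We identify~$|\cX|$ with~$M$ by means of~$h$.

\step{(iii) Crossing the tile boundaries.}
Each~$K_j$ lies in the interior of the tile of $\mu_{j^-}\to\mu_{j^+}$. It therefore
suffices to verify the crossing condition for~$\psi$, with all~$\mu_p$ regarded as
critical. Every tile is then the product of a tile in some~$D_p$ with~$\Delta_p$.

Let~$z$ lie in several tiles. Let~$q$ and~$p$ be the smallest and the largest index of a
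handle which contains~$z$. By~(ii), the simplices~$\smin$ and~$\smax$ are new in the
steps~$q$ and~$p$. We have $z\in D_p\times\inte\Delta_p$, and~$\pi_p(z)$ lies in the open
exit disc of the tile of~$\smax$, or on the boundary of the central tile if
$\smax=\mu_p$. By~(H3) and Lemma~\ref{lem:core}(c), the backward orbit enters the
interior of this tile at once.

Similarly, $\pi_q(z)$ lies in~$\inte D_q$. It belongs to the interior or to the open
entrance disc of the tile of~$\smin$. By~(H1), the forward orbit enters
$\inte H_q$ at once. By~(H3) and Lemma~\ref{lem:core}(c), its projection then lies in
the interior of this tile.
\end{proof}

\subsection{Itineraries and the Proofs of the Main Results}

We call the arrows $\mu_{j^-}\to\mu_{j^+}$ the {\em box arrows\/}. It remains to
compare the $\cV$-paths between them with the edges between the boxes.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
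By Propositions~\ref{prop:squeeze} and~\ref{prop:fitted}, it suffices to
treat~$\phi'$. We use the data of Proposition~\ref{prop:tiling}.

\step{(i) Recurrent $\cV$-paths correspond to edge paths.}
Along a $\cV$-path, the step in which a simplex is new can increase only at a box
arrow. Moreover, the arrows of a single collapse form no closed path. Hence every
closed $\cV$-path contains box arrows, and these belong to a single basic set.

Follow a $\cV$-path from the head~$\mu_{j^+}$. It runs along the tree of
Lemma~\ref{lem:core}(b) until it reaches a $u$-simplex~$\tau$ of an earlier step~$q$.
Then $Q_{j^+q}\neq\emptyset$, so $k_q\le u$, and~$\tau$ has the top dimension in its
step. Such a simplex is a tail only if $\tau=\mu_{j'^-}$ for some box~$j'$.
By~\eqref{eq:system}, the simplices of step~$j^+$ which contain~$\mu_{j'^-}$ are the
simplices $\mu_{j'^-}\cup a$ with $a\in Q_{j^+j'^-}$. Each of them is reached
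from~$\mu_{j^+}$ by exactly one path. The window gives~$\mu_{j^+}$ itself, and it does
not count, because a path may not return from a head to its own tail.

By Proposition~\ref{prop:blocks}, the $\cV$-paths between consecutive box arrows of a
basic set therefore correspond bijectively to the edges. The graphs are strongly
connected. So the recurrent $\cV$-paths correspond bijectively to the bi-infinite edge
paths, and hence to the nonstationary chain recurrent orbits.

\step{(ii) This correspondence is the itinerary.}
Consider an orbit of a basic set which follows an edge from~$j$ to~$j'$. It
enters~$H_{j'^-}$ from~$H_{j^+}$, over the point $a\in Q_{j^+j'^-}$ of this edge. It
must enter over the interior of the central tile. Otherwise, by~(H3), it would run
through the collar to the exit face of~$H_{j'^-}$ and leave the basic set. At the
entrance point we thus have $\smin=\mu_{j'^-}$ and $\smax=\mu_{j'^-}\cup a$. These are
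the only points at which the orbit enters the tile of a box arrow.

Whenever an orbit passes from one tile to the next, $\smin$ belongs to the new tile and
is a proper face of~$\smax$, which belongs to the old one. So the smallest dimension of
a simplex in the current element of~$\cV$ never increases. It stays the same only
if~$\smax$ is a head and~$\smin$ is one of its facets and is not a head. Our orbit
returns to box arrows with $u$-dimensional tails in both time directions. Therefore
its itinerary is a $\cV$-path, and by the previous paragraph it is the path assigned to
it in~(i). An edge path determines the visits to the boxes uniquely, so least periods
correspond as well.

\step{(iii) Conclusion.}
A half-orbit in an arrow tile would have a chain recurrent orbit of this tile in its
limit set. This is impossible, since rest points lie in critical tiles, and since
by~(ii) all other chain recurrent orbits keep changing tiles. The critical tile of a
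rest point lies in its handle and contains no other full orbit. Finally,
Lemma~\ref{lem:redraw} makes the flow strongly admissible without changing any tile.
The statement about dimensions holds because $\dim\mu_p=k_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
In an exact model, the itinerary of a nonstationary chain recurrent orbit is a
$\cV$-path. By the dimension count in part~(ii) above, such an orbit crosses tile
boundaries only in open faces of codimension one, and these are local cross-sections.
Exit times are continuous. So every finite part of the itinerary is locally constant
on the set of chain recurrent points of such a face. By Definition~\ref{def:exact}(c),
a connected subset of this set lies on a single orbit. It is thus countable, and hence
a point. The chain recurrent set therefore consists of finitely many rest points and of
a set which is locally the product of a zero-dimensional set with an interval. Its
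dimension is at most one.

Conversely, a $C^1$-structurally stable flow has a hyperbolic chain recurrent set and
satisfies the transversality condition~\cite{hayashi}. If this set has dimension at most
one, then the flow is a Smale flow. For $n\le4$ it is tame, and Theorem~\ref{thm:main}
applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The minimal Morse sets of~$\cV$ are its critical simplices and its maximal strongly
connected unions of closed $\cV$-paths. By the proof of Theorem~\ref{thm:main}, they
correspond bijectively to the basic sets. By~\cite{mw}, the union of the tiles of a Morse
set is an isolating block with the same homological Conley index. This block contains
the corresponding basic set and no other chain recurrent orbit. By~(S1), the basic set
is therefore its maximal invariant set.

The second statement follows from Theorem~\ref{thm:main} and de Oliveira's theorem that
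Smale flows are $C^0$-dense; see~\cite{oliveira} and~\cite[Theorem~6.1]{br}.
\end{proof}

\end{document}
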